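# The local limit of nonlocal traffic flow for every monotone kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the averaged density in the nonlocal Lighthill–Whitham–Richards model converges strongly to the local entropy solution for every bounded nonincreasing kernel, every Lipschitz nonincreasing velocity and every initial density with values in $[0,1]$. For smooth velocities with negative derivative we also prove strong convergence of the density itself, including for the piecewise constant kernel, and we obtain convergence rates. The starting point is the secant linearization used by Milišić and Schmeiser for a model of cell adhesion.

## 1. The problem and the results

Consider
$$
\partial_t\rho_\varepsilon+\partial_x\big(\rho_\varepsilon V(w_\varepsilon)\big)=0,\qquad 
w_\varepsilon(t,x)=\int_0^\infty\gamma(a)\rho_\varepsilon(t,x+\varepsilon a)\,da,\qquad \rho_\varepsilon(0)=u_0. \tag{1}
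$$
The standard traffic hypotheses are:

**(H)** The datum $u_0:\mathbb R\to[0,1]$ is measurable. The velocity $V:[0,1]\to\mathbb R$ is Lipschitz and nonincreasing. The kernel $\gamma:[0,\infty)\to[0,\infty)$ is bounded and nonincreasing, with $\int\gamma=1$.

Under (H), problem (1) has a unique bounded weak solution. It takes values in $[0,1]$ and belongs to $C([0,\infty);L^1_{\rm loc})$ [9, Prop. 2.1]. Let $u\in C([0,\infty);L^1_{\rm loc})$ be the Kruzhkov entropy solution of
$$
\partial_tu+\partial_xf(u)=0,\qquad f(p)=pV(p),\qquad u(0)=u_0 .
$$
The singular limit problem asks whether the solutions of (1) converge to $u$ as $\varepsilon\to0$. It was posed for general nonlocal laws by Amorim, Colombo and Teixeira [3]. Without the traffic structure, convergence can fail [10].

### Previous results

Early results treated monotone data [14] and the exponential kernel [5, 6]. The total variation of $\rho_\varepsilon$ can blow up as $\varepsilon\to0$ [8]. The best general results known to me are the following.

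- **Colombo, Crippa, Marconi and Spinolo [9]** prove strong convergence of $w_\varepsilon$ for *convex* kernels and BV data, with rate $\sqrt\varepsilon$ under a moment condition. They show that their total variation estimate fails for $\gamma=\mathbf 1_{[0,1)}$.
- **De Nitti and Huang [13]** obtain strong convergence of $\rho_\varepsilon$ in the convex-kernel setting.
- **Coclite, De Nitti and Huang [7]** prove strong convergence of $w_\varepsilon$ for integrable data and fluxes that are affine on no interval, in two cases: $\gamma'<0$ a.e. on $(0,\infty)$, or $\gamma=\mathbf 1_{[0,1)}$ with $V(p)=1-p$. They obtain strong convergence of $\rho_\varepsilon$ for the exponential kernel.
- **Keimer and Pflug [15]** use viscosity solutions to prove *weak-∗* convergence under (H), and for more general models. They also give a quantitative estimate for convex or concave fluxes.

### New results

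**Theorem 1.** *Under (H) alone, $w_\varepsilon\to u$ in $C([0,T];L^1_{\rm loc}(\mathbb R))$ for every $T>0$.*

Take $\gamma$ right-continuous, and let $\mu$ be the finite measure on $(0,\infty)$ with $\gamma(a)=\mu((a,\infty))$. Then $\int a\,\mu(da)=1$. Call $\gamma$ *nonsingular* if $\mu$ has a nonzero absolutely continuous part. Convex kernels are nonsingular, and step kernels are not.

**Theorem 2.** *Assume (H). Then $\rho_\varepsilon\to u$ in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$ in each of the following cases.*

*(a) The kernel is nonsingular, $V\in C^1([0,1])$, and $V'<0$ on $(0,1]$.*

*(b) The kernel is arbitrary, $V\in C^3([0,1])$, $V'<0$ on $[0,1]$, and either $u_0\in BV_{\rm loc}$ or $f''<0$ on $[0,1]$.*

**Theorem 3.** *Assume (H). Let $V\in C^3([0,1])$ with $V'<0$ on $[0,1]$, let $\int a^2\gamma(a)\,da<\infty$, and let $u_0\in BV$ have compact support. Then, for $T>0$ and $\varepsilon\le1$,*
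$$
\sup_{t\le T}\|w_\varepsilon(t)-u(t)\|_{L^1(\mathbb R)}\le C\varepsilon^{1/4},
$$
*with $C$ independent of $\varepsilon$. If $\gamma$ is nonsingular, then*
$$
\sup_{t\le T}\|w_\varepsilon(t)-u(t)\|_{L^1(\mathbb R)}+\|\rho_\varepsilon-u\|_{L^1((0,T)\times\mathbb R)}\le C\varepsilon^{1/2}.
$$

Theorem 1 removes all the additional hypotheses that [7, 9] require for convergence of $w_\varepsilon$. Theorem 2(b) is new even for $\gamma=\mathbf 1_{[0,1)}$ and $V(p)=1-p$. For this kernel the equation has no compactifying effect on $\rho_\varepsilon$: if $g$ is 1-periodic with mean $\bar g$, then $g((x-V(\bar g)t)/\varepsilon)$ is an exact solution.

I do not claim strong convergence of $\rho_\varepsilon$ outside cases (a) and (b), or optimality of the rates.

### Method

Milišić and Schmeiser [17] study the limit $\varepsilon\to0$ in
$$
\dot z(t)+\int_0^\infty\psi'\Big(\frac{z(t)-z(t-\varepsilon a)}{\varepsilon}\Big)\varrho(a,t)\,da=v(t).
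$$
They subtract a reference solution and absorb the secant slope of the monotone nonlinearity into a nonnegative kernel. The resulting linear operator obeys a comparison principle, and the absolute value of the difference is a subsolution. This gives convergence without compactness.

We apply this device to two differences. The first is $w_\varepsilon-k$. It gives the entropy balance known from [7, 9], whose error term we remove by a new rigidity lemma. The second is $\rho_\varepsilon-\kappa/\sqrt{-V'(w_\varepsilon)}$. It controls the oscillations of $\rho_\varepsilon$ that the kernel does not see.

## 2. Secant linearization

We usually write $\rho=\rho_\varepsilon$, $w=w_\varepsilon$ and $v=V(w)$. Let $\Lambda>0$ be a Lipschitz constant for both $V$ and $f$. Constants $C$ do not depend on $\varepsilon$ or on $k\in[0,1]$.

Put $\omega(x)=1/\cosh x$, so that $|\omega'|,|\omega''|\le\omega$, and put $\|g\|_\omega=\int|g|\omega\,dx$. Our densities and fluxes are bounded, so exponentially decaying test functions are allowed. Define
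$$
g^a(x)=g(x+\varepsilon a),\qquad Kg=\int g^a\gamma(a)\,da,\qquad Lg=\frac1\varepsilon\int(g^a-g)\,\mu(da).
$$
Fubini's theorem gives $\partial_xK=L$ on $L^\infty$. Hence $w$ is Lipschitz for fixed $\varepsilon$, and
$$
w_x=L\rho,\qquad w_t=-L(\rho v),\qquad w_t+vw_x=\frac1\varepsilon\int\rho^a(v-v^a)\,\mu(da). \tag{2}
$$

**Lemma 4.** *Let $c$ be bounded and Lipschitz. Let $\beta\ge0$, $e$ and $g\in C([0,\infty);L^1_{\rm loc})$ be bounded. If $g_t+(cg)_x=L(\beta g)+e$, then*
$$
\partial_t|g|+\partial_x\big(c|g|-K(\beta|g|)\big)=e\operatorname{sgn}g-\frac1\varepsilon\int\beta^a\big(|g^a|-g^a\operatorname{sgn}g\big)\,\mu(da)\le|e|.
$$

*Proof.* Let $X(t,y)$ be the flow of $c$. For a.e. $y$, the function $g(t,X)\,\partial_yX$ is locally Lipschitz in $t$, with derivative $(L(\beta g)+e)(t,X)\,\partial_yX$. Taking its absolute value and changing variables back gives
$$
|g|_t+(c|g|)_x=(L(\beta g)+e)\operatorname{sgn}g.
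$$
Now subtract $L(\beta|g|)=\partial_xK(\beta|g|)$. ∎

Fix $k\in[0,1]$. By (2),
$$
(w-k)_t+V(k)(w-k)_x=L\big(\beta(w-k)\big),\qquad \beta=\rho\,\frac{V(k)-V(w)}{w-k}\in[0,\Lambda],
$$
where $\beta=0$ if $w=k$. The Kruzhkov flux is
$$
q(p,k)=\operatorname{sgn}(p-k)(f(p)-f(k))=V(k)|p-k|-p\,|V(p)-V(k)|.
$$
Lemma 4 therefore gives
$$
\partial_t|w-k|+\partial_xq(w,k)=\partial_xN_k-m_k, \tag{3}
$$
where $m_k\ge0$ and
$$
N_k=\int\rho^a\big(|v^a-V(k)|-|v-V(k)|\big)\gamma(a)\,da,\qquad |N_k|\le M_\varepsilon:=\int\rho^a|v^a-v|\,\gamma(a)\,da .
$$
For $k\ne w$ we have
$$
m_k=\frac2\varepsilon\int\rho^a|v^a-V(k)|\,\mathbf 1_{\{k\text{ between }w\text{ and }w^a\}}\,\mu(da).
$$
Set $\mathcal D_\varepsilon=\frac12\int_0^1m_k\,dk$. Since $|v^a-V(k)|\ge|v^a-v|-\Lambda|k-w|$ and $|w^a-w|\ge|v^a-v|/\Lambda$,
$$
P_\varepsilon:=\int\rho^a|v^a-v|^2\,\mu(da)\le2\Lambda\varepsilon\,\mathcal D_\varepsilon. \tag{4}
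$$

Integrate (3) against $\frac12\,dk$, and add a multiple of the equation $w_t+\partial_xK(\rho v)=0$. Since $|K(\rho v)-f(w)|\le M_\varepsilon$, we obtain for each $k\in[0,1]$
$$
\partial_t\frac{(w-k)^2}2+\partial_x\Big(\int_k^w(\xi-k)f'(\xi)\,d\xi+O(M_\varepsilon)\Big)=-\mathcal D_\varepsilon. \tag{5}
$$
The density and flux in (5) are uniformly bounded. Thus $\mathcal D_\varepsilon$ is bounded in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$, and by (4), $P_\varepsilon\to0$ in that space.

## 3. Rigidity and the proof of Theorem 1

The quantity $P_\varepsilon$ sees only the shifts charged by $\mu$, which may be a single shift. The error $M_\varepsilon$ involves all shifts in the support of $\gamma$. The next lemma connects them, and it allows both vacuum and flat parts of $V$.

**Lemma 5 (rigidity).** *Let $\varepsilon=1$, let $\rho:\mathbb R\to[0,1]$ be measurable, and put $w=K\rho$ and $v=V(w)$. Call $a>0$ good if $v(y-a)=v(y)$ for a.e. $y$ with $\rho(y)>0$. If $\mu$-a.e. $a$ is good, then every $a>0$ with $\gamma(a)>0$ is good.*

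*Proof.* We first show that $v$ is nonincreasing. Let $Z$ be the set of $p\in[0,1]$ with $V^{-1}(V(p))=\{p\}$. Its complement is a countable union of intervals on which $V$ is constant. For $\delta>0$ put
$$
E=\{y:\ w(y)\in Z,\ w'(y)\le-\delta\}.
$$
Since $w'=L\rho\ge-\gamma(0)\rho$, we have $\rho>0$ a.e. on $E$.

Let $a$ be good. For a.e. $y\in E$ we have $v(y-a)=v(y)$, and so $w(y-a)=w(y)$ by the definition of $Z$. Two Lipschitz functions have equal derivatives a.e. on the set where they agree. Hence $w'(y-a)=w'(y)$ a.e. on $E$, and
$$
\mathbf 1_E(y-a)\ge\mathbf 1_E(y)\quad\text{for a.e. }y. \tag{6}
$$
For $0\le\varphi\in C_c^1(\mathbb R)$ it follows that
$$
\begin{aligned}
-\delta\int_E\varphi\ \ge\int\varphi\mathbf 1_E\,L\rho
&=\iint\rho(y)\big[(\varphi\mathbf 1_E)(y-a)-(\varphi\mathbf 1_E)(y)\big]\,dy\,\mu(da)\\
&\ge\iint\rho(y)\mathbf 1_E(y)\big[\varphi(y-a)-\varphi(y)\big]\,dy\,\mu(da)\ \ge-\|\varphi'\|_{L^1}.
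\end{aligned}
$$
The last step uses $\int a\,\mu(da)=1$. Letting $\varphi\uparrow1$ with $\|\varphi'\|_{L^1}=2$ gives $|E|\le2/\delta$.

Fix a good $a$ and an interval $I$ of length less than $a$. By (6), the disjoint sets $(E\cap I)-na$, $n\in\mathbb N$, all lie in $E$ up to null sets. Since $|E|<\infty$, we get $|E\cap I|=0$. Hence $|E|=0$.

As $\delta$ was arbitrary, $w'\ge0$ a.e. on $w^{-1}(Z)$, and so $v'\le0$ a.e. there. On the complement, $v$ takes countably many values, so $v'=0$ a.e. there. Thus the Lipschitz function $v$ is nonincreasing.

Consequently, $v(y-a)=v(y)$ forces $v$ to be constant on $[y-a,y]$. Every positive number below a good number is therefore good. Finally, if $\gamma(a)=\mu((a,\infty))>0$, then there is a good number above $a$. ∎

**Lemma 6.** *$M_\varepsilon\to0$ in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$.*

*Proof.* The set $\{\rho\in L^\infty(\mathbb R):0\le\rho\le1\}$ is weak-∗ compact and metrizable. On it define, with $\varepsilon=1$,
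$$
\mathcal M(\rho)=\int M_1\,\omega\,dy,\qquad \mathcal P(\rho)=\int P_1\,\omega\,dy .
$$
Both functionals are weak-∗ continuous. Indeed, if $\rho_n\overset*\rightharpoonup\rho$, then $v_n\to v$ pointwise and boundedly. For each fixed $a$ the integrals in $y$ therefore converge, and dominated convergence applies in $a$.

By Lemma 5, $\mathcal P=0$ implies $\mathcal M=0$. So for $\eta>0$, the functional $\mathcal P$ is bounded away from zero on the compact set $\{\mathcal M\ge\eta\}$. This gives $\mathcal M\le\eta+C_\eta\mathcal P$. Applied to $y\mapsto\rho_\varepsilon(t,x+\varepsilon y)$, it reads
$$
\int M_\varepsilon(t,x+\varepsilon y)\,\omega(y)\,dy\le\eta+C_\eta\int P_\varepsilon(t,x+\varepsilon y)\,\omega(y)\,dy .
$$
Integrate over $(0,T)\times(-n-1,n+1)$. Since $P_\varepsilon$ is uniformly bounded and tends to zero in $L^1_{\rm loc}$,
$$
\limsup_{\varepsilon\to0}\int_0^T\!\!\int_{-n}^nM_\varepsilon\le C(T,n)\,\eta .
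$$
Let $\eta\to0$. ∎

**Proof of Theorem 1.** We use doubling of variables in the form of Kuznetsov [16]. Let $j$ be a smooth probability density supported in $(0,1)$. For $\delta\le1$ put $j_\delta=\delta^{-1}j(\cdot/\delta)$ and
$$
\Phi(t,x,t',x')=e^{-\Lambda t}\omega(x)\,j_\delta(t'-t)\,j_\delta(x'-x).
$$
Fix $\tau\le T$. Test (3), with $k=u(t',x')$, against $\Phi$ on $0\le t\le\tau$. Test the entropy inequality for $u$ in the variables $(t',x')$, with $k=w(t,x)$, against $\Phi$. Integrate in the remaining variables and add.

The derivatives of $j_\delta$ cancel, except in the term containing $N_k$. The derivatives of the weight contribute a nonpositive amount, because $|q(p,k)|\le\Lambda|p-k|$ and $|\omega'|\le\omega$. We obtain
$$
e^{-\Lambda\tau}\|w(\tau)-u(\tau)\|_\omega\le\|Ku_0-u_0\|_\omega+2\varpi(\delta)+|\mathcal E|, \tag{7}
$$
where
$$
\varpi(\delta)=\sup_{t\le T,\ 0\le h,h'\le\delta}\|u(t+h,\cdot+h')-u(t)\|_\omega,\qquad 
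\mathcal E=\int_0^\tau\!\!\iiint N_{u(t',x')}(t,x)\,\Phi_x .
$$
Moreover,
$$
|\mathcal E|\le\frac C\delta\int_0^T\|M_\varepsilon(t)\|_\omega\,dt. \tag{8}
$$
As $\varepsilon\to0$, this tends to zero by Lemma 6 and the uniform bound on $M_\varepsilon$. So does $\|Ku_0-u_0\|_\omega$. Finally, $\varpi(\delta)\to0$ as $\delta\to0$, because $u$ is bounded and belongs to $C([0,\infty);L^1_{\rm loc})$. ∎

For uniformly bounded $g_\varepsilon$, both $Kg_\varepsilon-g_\varepsilon$ and $g_\varepsilon^a-g_\varepsilon$ tend to zero weakly-∗. Hence Theorem 1 also gives $\rho_\varepsilon^a\overset*\rightharpoonup u$ for every fixed $a\in\mathbb R$.

## 4. Proof of Theorem 2(a)

The continuity equation has Lipschitz velocity, so it may be renormalized. By (2),
$$
\partial_t\rho^2+\partial_x(v\rho^2)=-\rho^2v_x=|V'(w)|\,\rho^2L\rho .
$$
For $p,\tilde p\ge0$ we have
$$
3p^2(\tilde p-p)=\tilde p^3-p^3-(\tilde p-p)^2(\tilde p+2p)\le\tilde p^3-p^3-|\tilde p-p|^3 .
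$$
Put $b_\varepsilon=\omega|V'(w_\varepsilon)|$, and integrate the balance against $3\varepsilon\omega$ over $(0,T)\times\mathbb R$. This gives
$$
\int\!\!\iint b_\varepsilon|\rho^a-\rho|^3\,dx\,dt\,\mu(da)\le C\varepsilon+\int\|b_\varepsilon^{-a}-b_\varepsilon\|_{L^1((0,T)\times\mathbb R)}\,\mu(da).
$$
By Theorem 1, $b_\varepsilon\to\omega|V'(u)|$ in $L^1$, so the right side tends to zero.

Hence $\rho^a-\rho\to0$ in measure on $\{u>0\}$, with respect to the finite measure $\omega\,dx\,dt\,\mu(da)$. The same holds on $\{u=0\}$, since there $\rho$ and $\rho^a$ are nonnegative and tend weakly to zero.

Thus every sequence $\varepsilon\to0$ has a subsequence along which the set
$$
H=\{a\in\mathbb R:\ \rho^a_\varepsilon-\rho_\varepsilon\to0\text{ in }L^1_{\rm loc}([0,T]\times\mathbb R)\}
$$
has full $\mu$-measure. This set is a Borel subgroup of $\mathbb R$. Since $\gamma$ is nonsingular, $H$ has positive Lebesgue measure, so $H=\mathbb R$ by Steinhaus's theorem. Dominated convergence now gives
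$$
w-\rho=\int(\rho^a-\rho)\gamma(a)\,da\to0\quad\text{in }L^1_{\rm loc}.
$$
Theorem 1 completes the proof. ∎

## 5. Proof of Theorem 2(b)

### 5.1 A second linearization

Define
$$
S(p)=\sqrt{-V'(p)},\qquad R(p)=pS(p),\qquad s=S(w),\qquad r=\rho s .
$$
The function $S$ is positive and $C^2$. Direct computation gives
$$
f'=V-RS,\qquad R'=-\frac{f''}{2S}. \tag{9}
$$

**Lemma 7.** *We have $\partial_t(1/s)+\partial_x(v/s)=-Lr+e$, with $|e|\le C\mathcal D_\varepsilon$.*

*Proof.* By (2), the left side equals
$$
-\frac{S'(w)}{\varepsilon s^2}\int\rho^a(v-v^a)\,\mu(da)-sL\rho .
$$
Also $Lr=sL\rho+\varepsilon^{-1}\int\rho^a(s^a-s)\,\mu(da)$. Therefore
$$
e=\frac1\varepsilon\int\rho^a\Big[s^a-s-\frac{S'(w)}{s^2}(v-v^a)\Big]\mu(da).
$$
Since $v-v^a=s^2(w^a-w)+O(|w^a-w|^2)$, the first-order terms in the bracket cancel. The bracket is thus $O(|w^a-w|^2)$, which is $O(|v^a-v|^2)$ because $V'<0$. Now use (4). ∎

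Fix $k\in[0,1]$, and put $\kappa=R(k)\ge0$ and $g=\rho-\kappa/s$. Since $sg=r-\kappa$, Lemma 7 gives
$$
g_t+(vg)_x=L(\kappa sg)-\kappa e .
$$
Lemma 4 then yields, with $C_0$ independent of $k$ and $\varepsilon$,
$$
\partial_t|g|+\partial_x\big(v|g|-\kappa K(s|g|)\big)\le C_0\mathcal D_\varepsilon. \tag{10}
$$

### 5.2 The limit inequalities

Take a subsequence along which $\rho_\varepsilon$ generates a Young measure $\nu_{t,x}$ on $\Omega=(0,\infty)\times\mathbb R$. Put
$$
\sigma=\int|\xi-u|\,\nu(d\xi),\qquad A_k=\int\Big|\xi-\frac{R(k)}{S(u)}\Big|\,\nu(d\xi),\qquad B_k=A_k+\frac{C_0}2(u-k)^2 .
$$
It suffices to prove that $\sigma=0$ a.e.

Add $C_0$ times (5) to (10), so that $\mathcal D_\varepsilon$ cancels. Passing to the limit with Theorem 1 and Lemma 6 gives
$$
\partial_tB_k+f'(k)\,\partial_xB_k+\partial_xG_k\le0, \tag{11}
$$
where
$$
G_k=\big(V(u)-R(k)S(u)-f'(k)\big)A_k+C_0\int_k^u(\xi-k)\big(f'(\xi)-f'(k)\big)\,d\xi .
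$$
Inequality (11) also holds for test functions that do not vanish at $t=0$, with initial datum
$$
B_k^0=\frac{|R(u_0)-R(k)|}{S(u_0)}+\frac{C_0}2(u_0-k)^2\le C|u_0-k| .
$$

Let $\Theta(p)=\int_0^p|f''|$. By (9),
$$
\begin{aligned}
V(p)-R(k)S(p)-f'(k)&=\int_k^pf''(\xi)\Big(1-\frac{S(p)}{2S(\xi)}\Big)d\xi\\
&=\tfrac12\big(f'(p)-f'(k)\big)+O\big(|p-k|\,|\Theta(p)-\Theta(k)|\big).
\end{aligned}
$$
Also $|A_k-\sigma|\le|R(u)-R(k)|/S(u)\le C|u-k|$. With $\lambda=f'(u)$, it follows that
$$
|B_k-\sigma|\le C|u-k|,\qquad \Big|G_k-\tfrac12\big(\lambda-f'(k)\big)\sigma\Big|\le C|u-k|\,|\Theta(u)-\Theta(k)|. \tag{12}
$$

Test (11) with $(1-t/\tau)_+\varphi(x)$, where $0\le\varphi\in C_c^1(\mathbb R)$. By (12) and the continuity of $u$ at $t=0$,
$$
\limsup_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int\sigma\varphi\le C\int|u_0-k|\,\varphi .
$$
Apply this to each member $\varphi_i$ of a fine partition of unity over a compact interval, with $k_i$ the $\varphi_i$-weighted mean of $u_0$. The sum of the right sides tends to zero with the mesh size. Since $\sigma\le1$, we conclude that
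$$
\lim_{\tau\to0}\frac1\tau\int_0^\tau\|\sigma(t)\|_\omega\,dt=0. \tag{13}
$$

### 5.3 Facts about the entropy solution

Write $z=(t,x)$ and $\mathbf b=(1,\lambda)$. For a BV function, $\nabla$ denotes the density of the absolutely continuous part of the derivative, and $D^j$ denotes the jump part. We use two known facts.

**(F1)** Under either alternative in (b), $u(t)\in BV_{\rm loc}(\mathbb R)$ for $t>0$, and $u\in BV_{\rm loc}(\Omega)$. This follows from the total variation estimate or from Oleinik's estimate, respectively. At $\mathcal H^1$-a.e. point of the jump set $J$, with normal $n$ pointing to the $+$ side, the Lax inequalities hold:
$$
\mathbf b^+\cdot n\le0\le\mathbf b^-\cdot n .
$$
See [12].

**(F2)** If $f\in C^2$ and $u$ is a BV entropy solution, then $f'(u)\in SBV_{\rm loc}(\Omega)$, that is, its derivative has no Cantor part. This is due to Bianchini and Yu [4, Theorem 1.2 and its corollary in §2].

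By (F1) and finite speed of propagation, our $u$ agrees locally in $\Omega$ with solutions having BV data, so (F2) applies. Since $\Theta'=|f''|$, the chain rule also gives $\Theta(u)\in SBV_{\rm loc}(\Omega)$. Put $\ell=\nabla_x\lambda\in L^1_{\rm loc}(\Omega)$.

**Lemma 8.** *Let $U\subset\Omega$ be open. Suppose that $\Psi\ge0$ and $\nabla_z\Psi$ are continuous on $U\times[0,1]$. Then, in distributions on $U$,*
$$
\operatorname{div}\big(\Psi(z,u)\,\mathbf b\big)\le\mathbf b\cdot(\nabla_z\Psi)(z,u)+\Psi(z,u)\,\ell .
$$

*Proof.* The claim does not involve $\partial_k\Psi$, so by mollifying in $k$ we may assume $\Psi\in C^1$. Apply the BV chain rule [2, Theorem 3.96], and let $\tilde D$ denote the diffuse part of a derivative. The diffuse part of the left side is
$$
\mathbf b\cdot\nabla_z\Psi+\partial_k\Psi\,(\tilde D_tu+\lambda\tilde D_xu)+\Psi\,\tilde D_x\lambda .
$$
The middle term vanishes by the conservation law, and $\tilde D_x\lambda=\ell$ by (F2). The jump part has density $(\Psi^+\mathbf b^+-\Psi^-\mathbf b^-)\cdot n$, which is nonpositive by (F1). ∎

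### 5.4 The square of the defect is a subsolution

We claim that
$$
\partial_t\sigma^2+\partial_x(\lambda\sigma^2)\le0\quad\text{in }\Omega. \tag{14}
$$

**Step 1: away from shocks.** We use a commutator argument in the style of DiPerna–Lions [11] and Ambrosio [1]. Let $\psi$ be a smooth probability density supported in the unit disc, and let $\psi_h=h^{-2}\psi(\cdot/h)$. On $\{t>h\}$ define
$$
\mathcal B_h(z,k)=(\psi_h*B_k)(z)\ge0,\qquad \sigma_h(z)=\mathcal B_h(z,u(z)).
$$
By (12), $\sigma_h\to\sigma$ boundedly, at every common Lebesgue point of $u$ and $\sigma$.

The map $k\mapsto B_k$ is Lipschitz into $L^\infty$, so Lemma 8 applies to $\Psi=\mathcal B_h^2$. Together with the mollified form of (11), it gives
$$
\operatorname{div}(\sigma_h^2\mathbf b)\le2\sigma_hY_h+\sigma_h^2\ell,\qquad 
Y_h(z)=-\frac1h\int\partial_2\psi(y)\,G_{u(z)}(z-hy)\,dy. \tag{15}
$$

For $\zeta\in SBV_{\rm loc}(\Omega)$ put
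$$
\Delta_h\zeta(z)=\int_{|y|\le1}\Big|\frac{\zeta(z-hy)-\zeta(z)}h+y\cdot\nabla\zeta(z)\Big|\,dy .
$$
The difference quotient is an average of translates of the measure $-y\cdot D\zeta$. Treating the absolutely continuous and jump parts separately, we get
$$
\limsup_{h\to0}\int\varphi\,\Delta_h\zeta\,dz\le C\int\varphi\,d|D^j\zeta|\qquad\text{for }0\le\varphi\in C_c(\Omega). \tag{16}
$$
By (12),
$$
Y_h(z)=\frac12\int\partial_2\psi(y)\,\big(y\cdot\nabla\lambda(z)\big)\,\sigma(z-hy)\,dy+\tilde Y_h(z),
$$
where
$$
|\tilde Y_h|\le C\Big(\Delta_h\lambda+\Delta_h[\Theta(u)]+\big|\nabla[\Theta(u)]\big|\int_{|y|\le1}|u(z-hy)-u(z)|\,dy\Big).
$$
Since $\int y_i\,\partial_2\psi=-\delta_{i2}$, dominated convergence shows that the main term of $Y_h$ tends to $-\frac12\ell\sigma$ in $L^1_{\rm loc}$. It also shows that the last term in the bound for $\tilde Y_h$ tends to zero in $L^1_{\rm loc}$.

The two terms containing $\ell$ in (15) therefore cancel in the limit. By (16),
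$$
\pi:=\operatorname{div}(\sigma^2\mathbf b)\le C|D^ju| .
$$

**Step 2: on shocks.** By Step 1, $\pi$ is a signed Radon measure, and its positive part has the form $\pi^+=\vartheta\,\mathcal H^1|_J$. Suppose $\pi^+\ne0$. The set $J$ is rectifiable and $\pi^+\perp\pi^-$. By the differentiation and blow-up theorems in [2, Chapters 2–3], $\pi^+$-a.e. point $z_0$ has the following properties.

- It is a jump point at which the Lax inequalities hold, and $0<\vartheta(z_0)<\infty$.
- For every $\varphi\in C_c(\mathbb R^2)$,
$$
\frac1h\int\varphi\Big(\frac{z-z_0}h\Big)\,d\pi\longrightarrow\vartheta(z_0)\int_{\{y\cdot n=0\}}\varphi\,d\mathcal H^1\qquad(h\to0).
$$

Choose
$$
\varphi(y)=\alpha(y\cdot n^\perp)\,(1-|y\cdot n|/\delta)_+,\qquad 0\le\alpha\in C^1_c(\mathbb R),\quad \int\alpha=1.
$$
The limit above is then $\vartheta(z_0)$. On the other hand, the expression on the left equals
$$
-\int(\sigma^2\mathbf b)(z_0+hy)\cdot\nabla\varphi(y)\,dy .
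$$
Up to an error $o(1)$, we may replace $\mathbf b$ by $\mathbf b^\pm$ on $\{\pm y\cdot n>0\}$. By the Lax inequalities, the normal derivative of $\varphi$ then contributes a nonpositive amount. The tangential derivative contributes at most $C\delta$. Thus $\vartheta(z_0)\le C\delta$ for every $\delta>0$, a contradiction. This proves (14).

**Conclusion.** Test (14) with $\varphi_\tau=\min(t/\tau,1)\,e^{-(\Lambda+1)t}\omega(x)$. Since $|\lambda|\le\Lambda$,
$$
\iint\sigma^2\varphi_\tau\le\frac1\tau\int_0^\tau\!\!\int\sigma^2\omega .
$$
By (13), the right side tends to zero as $\tau\to0$. Hence $\sigma=0$ a.e., which proves Theorem 2(b). ∎

## 6. Proof of Theorem 3

Let $\|\cdot\|_p$ denote the norm of $L^p((0,T)\times\mathbb R)$. For $t\le T$, the functions $\rho$ and $u$ are supported in a fixed compact interval. The mass of $w(t)$ at distance more than 1 from that interval is at most $C\int_{1/\varepsilon}^\infty\gamma\le C\varepsilon$. It therefore suffices to estimate the weighted norm in (7). Since $u_0\in BV$,
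$$
\varpi(\delta)\le C\delta,\qquad \|Ku_0-u_0\|_\omega\le C\varepsilon .
$$

**Step 1: dissipation of the density.** Test (5), with $k=0$, against cutoffs $\varphi(x)\uparrow1$ satisfying $\|\varphi'\|_{L^1}=2$. This gives $\|\mathcal D_\varepsilon\|_1\le C$. Renormalization and Lemma 7 give
$$
\partial_t(\rho\log r)+\partial_x(v\rho\log r)=-r\big[\partial_t(1/s)+\partial_x(v/s)\big]=rLr-re .
$$
The function $\rho\log r$ is bounded and supported in a fixed compact set. Moreover,
$$
\int rLr\,dx=-\frac1{2\varepsilon}\iint|r^a-r|^2\,dx\,\mu(da).
$$
Hence $\int\|r^a-r\|_2^2\,\mu(da)\le C\varepsilon$. Since $s|\rho^a-\rho|\le|r^a-r|+C\rho^a|v^a-v|$, estimate (4) yields
$$
\int\|\rho^a-\rho\|_2^2\,\mu(da)\le C\varepsilon. \tag{17}
$$
By (2), $\|\varepsilon w_x\|_2\le C\sqrt\varepsilon$, and so
$$
\|w^a-w\|_2\le Ca\sqrt\varepsilon. \tag{18}
$$
Thus $\|M_\varepsilon\|_2\le C\sqrt\varepsilon$. Estimates (7) and (8) with $\delta=\varepsilon^{1/4}$ prove the first assertion.

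**Step 2: nonsingular kernels.** Using the absolutely continuous part of $\mu$, and the Riemann–Lebesgue lemma for large $|\xi|$, we have for some $c>0$
$$
\int|e^{ia\xi}-1|^2\,\mu(da)\ge c\min(1,\xi^2).
$$
Also $|1-\int e^{ia\xi}\gamma(a)\,da|\le C\min(1,|\xi|)$. Plancherel's theorem and (17) now give
$$
\|\rho-w\|_2\le C\sqrt\varepsilon. \tag{19}
$$

Put
$$
\Gamma_k(p)=\int_0^p\xi\,|V'(\xi)|\operatorname{sgn}(\xi-k)\,d\xi,
$$
which is bounded and uniformly Lipschitz in $k$. Since $\partial_\xi|V(\xi)-V(k)|=|V'(\xi)|\operatorname{sgn}(\xi-k)$,
$$
N_k=\int\big(\Gamma_k(w^a)-\Gamma_k(w)\big)\gamma(a)\,da+\tilde N_k,
$$
where
$$
|\tilde N_k|\le\Lambda\int|w^a-w|\big(|\rho^a-w^a|+|w^a-w|\big)\gamma(a)\,da .
$$
By (18) and (19), $\|\sup_k|\tilde N_k|\|_1\le C\varepsilon$. So $\tilde N_k$ contributes at most $C\varepsilon/\delta$ to $|\mathcal E|$.

For the other term, write
$$
\Gamma_k(w^a)-\Gamma_k(w)=\partial_x\int_0^{\varepsilon a}\Gamma_k(w(t,x+y))\,dy
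$$
and integrate by parts in $x$. Its contribution to $\mathcal E$ is $-\int\gamma(a)\int_0^{\varepsilon a}I(y)\,dy\,da$, where
$$
I(y)=\int_0^\tau\!\!\iiint\Gamma_{u(t',x')}\big(w(t,x+y)\big)\,\Phi_{xx}.
$$
Replacing $u(t',x')$ by $u(t,x)$ changes $I(y)$ by at most $C\varpi(\delta)\delta^{-2}\le C/\delta$. After this replacement the integral is bounded by $C$, because $\iint\Phi_{xx}\,dt'\,dx'=e^{-\Lambda t}\omega''(x)$.

Therefore $|\mathcal E|\le C\varepsilon/\delta$. Taking $\delta=\sqrt\varepsilon$ in (7) gives the estimate for $w$. Combining it with (19) on the fixed compact support of $\rho$ and $u$ gives the estimate for $\rho$. ∎
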